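\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eword}{\varepsilon}
\newcommand{\subword}{\preccurlyeq}
\newcommand{\gord}{\preceq}
\newcommand{\dc}{\mathord{\downarrow}}
\newcommand{\uc}{\mathord{\uparrow}}
\newcommand{\dcg}{\mathord{\downarrow}_{\gord}}
\newcommand{\ucg}{\mathord{\uparrow}_{\gord}}
\newcommand{\BS}[1]{\mathcal{B}\Sigma_1[\mathord{<},\mathsf{mod}_{#1}]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prule}{Rule}

\begin{document}

\title{A short proof for closures and PTL-separability under parameterized WQOs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parameterized well-quasi-orderings (WQOs) arise from the subword ordering by
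applying functional transductions and taking conjunctions. Zetzsche proved that
in a full trio, downward closures for these orderings are computable, and
separability by their piecewise testable languages (PTLs) is decidable, exactly
when the simultaneous unboundedness problem is decidable. We give a short proof
that relies only on Higman's lemma and textbook facts about transducers. Each
downward closure is obtained by an explicit formula from one subword closure,
and separability is decided by iterating downward closures until they stabilize.
We also give a short proof of Zetzsche's second main result, that separability
of regular languages by $\BS{}$ is decidable, with a smaller bound on the modulus.
\end{abstract}

\maketitle

\section{Introduction}
Many questions about an infinite-state system become tractable once its set of
behaviors is replaced by a regular overapproximation. This paper concerns two
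such approximations, \emph{downward closures} and \emph{separators}, and a
theorem that says when they are effectively available.

\subsection*{Downward closures}
By Higman's lemma~\cite{Higman}, the set of scattered subwords of the members of
any language is regular. Zetzsche~\cite{Z15} showed that in a full trio, an
automaton for this set can be computed if and only if the \emph{simultaneous
unboundedness problem} (SUP) is decidable. This condition holds for classes as
large as the Petri net languages~\cite{HMW} and the languages of higher-order
recursion schemes~\cite{CPSW}.

\subsection*{Separability}
A regular language that contains $K$ and avoids $L$ certifies that $K$ and $L$
are disjoint. Czerwi\'nski, Martens, van Rooijen, Zeitoun, and
Zetzsche~\cite{CMRZZ} proved that the SUP also governs whether one can decide the
existence of a piecewise testable separator.

Zetzsche~\cite{Z18} then extended both results from the subword ordering to all
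\emph{parameterized WQOs}. His proof describes the ideals of these orderings,
builds counter automata that test whether an ideal lies in the adherence of a
language, and shows that such descriptions and tests survive each rule for
constructing orderings. It then applies the theory of Goubault-Larrecq and
Schmitz~\cite{GS}. We know of no other proof.

\subsection*{Contribution}
We prove the main theorem of~\cite{Z18} without adherences, counter automata, or
any description of the ideals of a parameterized WQO. There are two steps.

First, every parameterized WQO compares words through finitely many transducers.
We run them side by side and shuffle their outputs. The ordinary subword closure
of the resulting language determines the desired closure by a one-line formula
(Proposition~\ref{formula}).

Second, for \emph{every} WQO on words, separability is decided by repeatedly
intersecting with regular languages and taking downward closures
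(Lemma~\ref{towers}). For regular languages and the subword ordering, such an
iteration is described by Holub, Masopust, and Thomazo~\cite[Section~4]{HMT}, who
attribute it to earlier work. The accompanying criterion of infinite towers is
due to Czerwi\'nski, Martens, and Masopust~\cite{CMM}. Our observation is that the
iteration needs nothing but computable downward closures, so that the
separability half of the theorem follows from the other half.

We do not assume the subword cases from~\cite{Z15,CMRZZ}. The known facts about
subwords that we use have short proofs, which are included in the appendix.

In Section~\ref{sepmod}, we also reprove that separability of regular languages by
$\BS{}$ is decidable. Place and Zeitoun~\cite{PZ19,PZ22} have since obtained more
general results, including a polynomial-time algorithm. Our aim there is only a
short argument for the bound on the modulus.

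\section{Preliminaries}
A quasi-order $\gord$ on $\Sigma^*$ is a \emph{WQO} if every infinite sequence
$w_1,w_2,\ldots$ has indices $i<j$ with $w_i\gord w_j$. We write $\dcg L$ and
$\ucg L$ for the sets of words below, respectively above, some member of $L$. A
\emph{$\gord$-PTL} is a finite Boolean combination of sets $\ucg\{w\}$. In a WQO,
each upward closed set is a finite union of sets $\ucg\{w\}$. Hence all upward
closed and all downward closed sets are $\gord$-PTLs. A set $S$ \emph{separates}
$K$ and $L$ if $K\subseteq S$ and $S\cap L=\emptyset$.

We write $u\subword v$ if $u$ is obtained from $v$ by deleting letters. Higman's
lemma~\cite{Higman} states that this \emph{subword ordering} is a WQO over every
finite alphabet. Arrows without a subscript refer to $\subword$. A
\emph{product} is a language
\[ \dc(u_0v_1^*u_1\cdots v_n^*u_n), \]
where $n\ge1$ and the $u_i$ and $v_i$ are possibly empty words. Products are
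effectively regular. The following is classical~\cite{Jullien}.

\begin{lem}\label{products}
For every language $X$, the set $\dc X$ is a finite union of products. Finitely
many members of a product always have a common superword in that product.
\end{lem}

A \emph{rational transduction} is a relation $T\subseteq\Sigma^*\times\Gamma^*$
realized by a finite automaton whose edges read a letter or $\eword$ and output a
word. It is \emph{functional} if each input has exactly one image. We write $TL$
for the set of all images of members of $L$. Rational transductions are
effectively closed under composition and inverse, and they effectively preserve
regularity~\cite{Berstel}. A language class $\cC$ is a \emph{full trio} if from
$T$ and a representation of $L\in\cC$, one can compute a representation of $TL$
in $\cC$. In particular, $\cC$ is then effectively closed under intersection with
regular languages. The \emph{SUP} for $\cC$ is the following problem, where
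$a_1,\ldots,a_n$ are distinct letters.
\begin{description}
\item[Given] A language $L\in\cC$ with $L\subseteq a_1^*\cdots a_n^*$.
\item[Question] Is $\dc L=a_1^*\cdots a_n^*$?
\end{description}

\section{Parameterized WQOs and main results}
The \emph{parameterized WQOs} of~\cite{Z18} are the orderings generated by three
rules, each of which is well known to yield WQOs.

\begin{prule}\label{r:sub}
The subword ordering over any alphabet is parameterized.
\end{prule}
\begin{prule}\label{r:trans}
If $\gord$ is a parameterized WQO on $\Gamma^*$ and $f\colon\Sigma^*\to\Gamma^*$
is a functional transduction, then the ordering $\gord_f$ on $\Sigma^*$, in which
$u\gord_f v$ means $f(u)\gord f(v)$, is parameterized.
\end{prule}
\begin{prule}\label{r:conj}
The conjunction (that is, intersection) of two parameterized WQOs on $\Sigma^*$
is parameterized.
\end{prule}

\subsection*{Main result}
We say that \emph{$\gord$-downward closures are computable} for $\cC$ if an
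algorithm turns each $L\in\cC$ into a finite automaton for $\dcg L$.

\begin{thm}[{\cite[Theorem~3.3]{Z18}}]\label{main}
Let $\cC$ be a full trio. Then these conditions are equivalent:
\begin{enumerate}
\item $\cC$ has a decidable SUP.
\item $\gord$-downward closures are computable for $\cC$, for all parameterized
WQOs $\gord$.
\item It is decidable whether two languages from $\cC$ are separable by a
$\gord$-PTL, for all parameterized WQOs $\gord$.
\end{enumerate}
\end{thm}

Our algorithms for (2) and (3) can take the construction of $\gord$ as part of the
input. To deduce (1), we use only the subword ordering over two letters. The
theorem therefore holds whether or not (2) and (3) are read uniformly in $\gord$.

\subsection*{Separability beyond PTLs}
For $d\ge1$, the class $\BS{d}$ consists of the languages defined by Boolean
combinations of existential first-order sentences that use $<$, letter
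predicates, and predicates for the residues modulo $d$ of positions and of the
word length. In $\BS{}$, all moduli are allowed. Our finite automata are
nondeterministic and have no $\eword$-edges.

\begin{thm}\label{mod}
Let $K$ and $L$ be accepted by finite automata with at most $m$ states each, and
let $d\ge 1$ be a common multiple of $1,2,\ldots,m^2$. Then $K$ and $L$ are
separable by $\BS{}$ if and only if they are separable by $\BS{d}$. In particular,
separability of regular languages by $\BS{}$ is decidable.
\end{thm}

This contains Theorem~3.7 and Proposition~6.1 of~\cite{Z18}, where
$d=2\cdot(m^3)!$. We do not revisit the undecidability result of~\cite{Z18} for
second-order pushdown languages.

\section{Computing closures and deciding separability}
This section proves Theorem~\ref{main} by showing
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$.

\subsection*{Computing downward closures}
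The SUP enters only through the following lemma from~\cite{Z15}. Its proof
enumerates finite unions of products and tests each one.

\begin{lem}\label{subwordcase}
Let $\cC$ be a full trio with decidable SUP. Given $X\in\cC$, one can compute
products $P_1,\ldots,P_r$ with $\dc X=P_1\cup\cdots\cup P_r$.
\end{lem}

To apply it, we express a parameterized WQO in terms of subwords of a single word.

\begin{lem}\label{shuffle}
Given a parameterized WQO $\gord$ on $\Sigma^*$, one can construct functional
transductions $f_1,\ldots,f_k\colon\Sigma^*\to\Gamma^*$ and a rational
transduction $T\subseteq\Sigma^*\times\Gamma^*$ such that every word has a
$T$-image and, for all $u\in\Sigma^*$ and $(v,x)\in T$,
\[ u\gord v\quad\Longleftrightarrow\quad
   f_1(u),\ldots,f_k(u)\text{ are all subwords of }x. \]
\end{lem}
\begin{proof}
The ordering $\gord$ is a conjunction of orderings
$\subword_{f_1},\ldots,\subword_{f_k}$. Indeed, for Rule~\ref{r:sub} take the
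identity, for Rule~\ref{r:trans} replace each $f_i$ by $f_i\circ f$, and for
Rule~\ref{r:conj} join the two lists. Rename letters so that the $f_i$ have
pairwise disjoint output alphabets, and let $\Gamma$ be their union.

Let $T$ run the $k$ transducers in parallel. They read each input letter together
and take their $\eword$-input edges individually. The transducer $T$ emits
everything they output, and it accepts when all of them accept. Then every $v$
has a $T$-image, and each such image $x$ is a shuffle of $f_1(v),\ldots,f_k(v)$.
As the alphabets are disjoint, $f_i(u)\subword x$ is equivalent to
$f_i(u)\subword f_i(v)$.
\end{proof}

\begin{prop}\label{formula}
With $f_1,\ldots,f_k$ and $T$ as above, let $L\subseteq\Sigma^*$ and suppose that
$\dc(TL)=P_1\cup\cdots\cup P_r$ for products $P_j$. Then
\[ \dcg L=\bigcup_{j=1}^r\ \bigcap_{i=1}^k f_i^{-1}(P_j). \]
\end{prop}
\begin{proof}
Let $u\gord v\in L$, and pick $x$ with $(v,x)\in T$. Then $x$ lies in some $P_j$,
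and so do its subwords $f_1(u),\ldots,f_k(u)$.

Conversely, let $f_1(u),\ldots,f_k(u)\in P_j$. These words have a common
superword in $P_j\subseteq\dc(TL)$, and hence a common superword $x\in TL$. Pick
$v\in L$ with $(v,x)\in T$. Then $u\gord v$ by Lemma~\ref{shuffle}.
\end{proof}

This proves $(1)\Rightarrow(2)$. Given $L\in\cC$, apply Lemma~\ref{subwordcase} to
$TL\in\cC$. The right-hand side of the formula is then effectively regular.

\subsection*{Deciding separability}
Let $\gord$ be any WQO on $\Sigma^*$ and let $K,L\subseteq\Sigma^*$. A
\emph{$\gord$-tower} between $K$ and $L$ is an infinite sequence
$w_1\gord w_2\gord\cdots$ with $w_j\in K$ for odd $j$ and $w_j\in L$ for even $j$.
Define downward closed sets by
\[ D_0=\Sigma^*,\qquad D_{i+1}=\dcg(K\cap D_i)\ \cap\ \dcg(L\cap D_i). \]

\begin{lem}[cf.~\cite{CMM,HMT}]\label{towers}
There is an $r$ with $D_{r+1}=D_r$. For any such $r$, the following are
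equivalent:
\begin{enumerate}
\item[(a)] No $\gord$-PTL separates $K$ and $L$.
\item[(b)] $D_r\ne\emptyset$.
\item[(c)] There is a $\gord$-tower between $K$ and $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $D_i$ is downward closed, $D_{i+1}\subseteq D_i$. If all inclusions were
strict, we could pick $x_i\in D_i\setminus D_{i+1}$ and find $i<j$ with
$x_i\gord x_j$. This would give $x_i\in D_j\subseteq D_{i+1}$, a contradiction.

(a)$\Rightarrow$(b). Suppose $D_r=\emptyset$, and consider the $\gord$-PTL
\[ S=\bigcup_{i<r}\bigl(\dcg(K\cap D_i)\setminus\dcg(L\cap D_i)\bigr). \]
Each $w\in K$ lies in $D_i\setminus D_{i+1}$ for some $i<r$, and then it lies in
the $i$-th term of $S$. If $w\in L$ lies in $\dcg(K\cap D_i)\subseteq D_i$, then
$w\in L\cap D_i$, so $w$ is not in the $i$-th term. Thus $S$ separates $K$ and $L$.

(b)$\Rightarrow$(c). As $D_r=D_{r+1}$, each word of $D_r$ is below a word of
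$K\cap D_r$ and below a word of $L\cap D_r$. Start anywhere in $D_r$ and
alternate between these two choices.

(c)$\Rightarrow$(a). Along an ascending sequence, membership in a set $\ucg\{w\}$
is eventually constant. The same then holds for every $\gord$-PTL, whereas
membership in a separator would alternate along the tower.
\end{proof}

This proves $(2)\Rightarrow(3)$. Given $K,L\in\cC$ and an automaton for $D_i$, the
languages $K\cap D_i$ and $L\cap D_i$ are effectively in $\cC$, so (2) yields an
automaton for $D_{i+1}$. We continue until two consecutive automata are
equivalent, and then test for emptiness.

\subsection*{Deciding the SUP}
For $(3)\Rightarrow(1)$, we use a variant of the reduction in~\cite{CMRZZ}. Given
$L\subseteq a_1^*\cdots a_n^*$ in $\cC$, define for $p\in\{0,1\}$
\[ L_p=\{a^{2k_1+p}b\cdots a^{2k_n+p}b\mid a_1^{k_1}\cdots a_n^{k_n}\in L\}. \]
Both languages are rational images of $L$ and hence effectively in $\cC$. On words
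$a^{h_1}b\cdots a^{h_n}b$, the subword ordering compares the exponents
componentwise.

If $\dc L=a_1^*\cdots a_n^*$, then every such word is a subword of a member of
$L_0$ and of a member of $L_1$, so there is a $\subword$-tower between $L_0$ and
$L_1$. Conversely, in each step of such a tower, every exponent changes parity and
therefore grows strictly. Hence $\dc L=a_1^*\cdots a_n^*$. By
Lemma~\ref{towers}, the SUP instance is positive exactly when no
$\subword$-PTL separates $L_0$ and $L_1$. This completes the proof of
Theorem~\ref{main}.

\section{Separability by $\BS{}$}\label{sepmod}
We now prove Theorem~\ref{mod}. For $w=a_1\cdots a_n$, let
\[ \lambda_d(w)=(a_1,1\bmod d)\cdots(a_n,n\bmod d)\in(\Sigma\times\Z_d)^*. \]
The \emph{$d$-labeling} of a factor at a given place in $w$ is the corresponding
factor of $\lambda_d(w)$. Write $u\gord_d v$ if
$\lambda_d(u)\subword\lambda_d(v)$ and $|u|\equiv|v|\pmod d$. This is a
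parameterized WQO, since both $\lambda_d$ and the map from $w$ to the single
letter $|w|\bmod d$ are functional transductions.

Existential sentences with modulus $d$ define $\gord_d$-upward closed sets, and
the upward closure of a single word is defined by such a sentence. Hence $\BS{d}$
is the class of $\gord_d$-PTLs. The regular languages form a full trio with
decidable SUP, so by Theorem~\ref{main}, their separability by $\BS{d}$ is
decidable, uniformly in $d$. Moreover, every language in $\BS{}$ belongs to
$\BS{e}$ for some multiple $e$ of $d$. By Lemma~\ref{towers}, it remains to show
the following.

\begin{prop}\label{lift}
Let $K,L,m,d$ be as in Theorem~\ref{mod} and let $e\ge1$ be a multiple of $d$. If
there is a $\gord_d$-tower between $K$ and $L$, then there is a $\gord_e$-tower
between them.
\end{prop}

\subsection*{Part I: A common factorization}
An \emph{atom} over an alphabet $\Delta$ is a set $\{b,\eword\}$ with
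$b\in\Delta$ or a set $B^*$ with $\emptyset\ne B\subseteq\Delta$. The next lemma
is a form of the common patterns of~\cite{CMRZZ}.

\begin{lem}\label{atoms}
For words $x_1\subword x_2\subword\cdots$ over $\Delta$, there are atoms
$A_1,\ldots,A_n$ and factorizations $x_j=x_{j,1}\cdots x_{j,n}$ with
$x_{j,i}\in A_i$ such that each $z\in A_i$ is a subword of $x_{j,i}$ for all but
finitely many $j$.
\end{lem}

Apply this to the $\lambda_d$-images of the given tower, and take two consecutive
words far enough along it. We obtain $u=u_1\cdots u_n\in K$ and
$v=v_1\cdots v_n\in L$ with $|u|\equiv|v|\pmod d$ such that each index $i$ is of
one of two kinds.
\begin{itemize}
\item \emph{Letter index:} the $d$-labelings of $u_i$ and $v_i$ are one and the
same letter.
\item \emph{Star index:} $A_i=B^*$, and the $d$-labelings of $u_i$ and $v_i$ each
split into $md$ blocks, every one of which has exactly $B$ as its set of letters.
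\end{itemize}
For the second kind, we have used $z=(b_1\cdots b_s)^{md}$, where
$B=\{b_1,\ldots,b_s\}$. Fix accepting runs on $u$ and $v$. A factor is a
\emph{loop} if the run is in the same state before and after it.

\subsection*{Part II: Short loops}
As in~\cite[Lemma~6.3]{Z18}, we use loops of a small common length to spread
letters over residue classes. Here the same loops also serve to adjust lengths.

\begin{lem}\label{loops}
For each star index $i$, there are a divisor $c$ of $d$, a set
$C\subseteq\Sigma\times\Z_e$, and words $u_i[N]$ for $N\in\N$ with these
properties.
\begin{enumerate}
\item[(i)] The word $u_i[N]$ can be read between the same two states as $u_i$, and
its length is congruent to $|u_i|+Nc$ modulo $e$.
\item[(ii)] Suppose $u_i[N]$ occurs in some word, starting at the same position
modulo $d$ as $u_i$ does in $u$. Then its $e$-labeling lies in $C^*$. If
$N\ge ke$, this labeling has all words over $C$ of length at most $k$ as subwords.
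\end{enumerate}
The same holds for $v_i$, with the same $c$ and $C$.
\end{lem}
\begin{proof}
Let $A_i=B^*$. Two of the $md+1$ block boundaries in $u_i$ agree in their state
and in their position modulo $d$. So $u_i$ contains a loop $x$ whose length is a
positive multiple of $d$ and whose $d$-labeling has exactly $B$ as its set of
letters. Likewise, $v_i$ contains such a loop $y$.

We have $|x|,|y|\ge d\ge m^2$. For $t=0,\ldots,m^2$, consider the pair of states
reached after $t$ letters of $x$ and of $y$. Some pair repeats, so $x$ and $y$
contain loops of a common length $c$ with $1\le c\le m^2$. In particular, $c$
divides $d$. Put
\[ C=\{(a,s)\in\Sigma\times\Z_e\mid
   (a,t)\in B\text{ for some $t$ with }t\equiv s\!\!\pmod c\}. \]
Let $x'$ be $x$ with its loop of length $c$ doubled, and let $\hat x=x^{e-1}x'$.
Then $|\hat x|=e|x|+c$. Define $u_i[N]$ by inserting $\hat x^N$ into $u_i$ just
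before $x$. This gives (i).

For (ii), note that all repeated factors have lengths divisible by $c$. Each
letter of $u_i[N]$ is therefore a copy of a letter of $u_i$ with the same position
modulo $c$, and the $e$-labeling lies in $C^*$. Now let $(a,s)\in C$. The first
copy of $\hat x$ contains $a$ at a position congruent to $s$ modulo $c$. From each
copy to the next, this position advances by $c$ modulo $e$. Thus $(a,s)$ occurs in
the $e$-labeling of any $e$ consecutive copies, which proves (ii). The
construction for $v_i$ uses $y$ in place of $x$.
\end{proof}

\subsection*{Part III: Aligning the factors}
Let $p_i=|u_1\cdots u_i|$. We build $u'=u'_1\cdots u'_n\in K$ from left to right,
keeping $p'_i=|u'_1\cdots u'_i|$ congruent to $p_i$ modulo $d$. At a letter index,
take $u'_i=u_i$. At a star index, let $r\in\{0,\ldots,d-1\}$ be the remainder of
$p_i$ modulo $d$, and take $u'_i=u_i[N_i]$ with $N_i$ chosen so that
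$p'_i\equiv r\pmod e$. This is possible by Lemma~\ref{loops}(i), because the
required correction $r-p'_{i-1}-|u_i|$ is divisible by $d$ and hence by $c$.
Build $v'\in L$ in the same way, with prefix lengths $q_i$ in $v$ and $q'_i$ in
$v'$. For $0\le i\le n$, we then have
\begin{equation}\label{align}
p_i\equiv q_i\pmod d\quad\Longrightarrow\quad p'_i\equiv q'_i\pmod e.
\end{equation}
This is trivial for $i=0$ and holds by construction at a star index. At a letter
index it follows from the case $i-1$, since all four lengths grow by one.

The premise of \eqref{align} holds for $i=n$ and at every letter index. So
$|u'|\equiv|v'|\pmod e$, and at a letter index, $u'_i$ and $v'_i$ have the same
$e$-labeling $\ell_i$. Let $R=R_1\cdots R_n$, where $R_i=\{\ell_i\}$ at a letter
index and $R_i=C^*$, with the set $C$ belonging to $i$, at a star index.

Finally, obtain $u^{(k)}\in K$ and $v^{(k)}\in L$ from $u'$ and $v'$ by increasing
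every pumping parameter $N_i$ by $ke$. This changes no factor length modulo $e$.
By Lemma~\ref{loops}(ii), the words $\lambda_e(u^{(k)})$ and $\lambda_e(v^{(k)})$
lie in $R$, and both have every member of $R$ of length at most $k$ as a subword.
Hence, for each $k$ and all large $k'$, we have $u^{(k)}\gord_e v^{(k')}$ and
$v^{(k)}\gord_e u^{(k')}$. This yields a $\gord_e$-tower and proves
Proposition~\ref{lift}.

\subsection*{Future work}
The implication $(2)\Rightarrow(3)$ did not use that $\gord$ is parameterized. It
therefore also applies, for example, to context-free languages under the priority
ordering, whose downward closures are computable by~\cite{AZ}. The number of rounds
of the iteration is studied in~\cite{HMT} for regular languages and subwords. It
would be interesting to bound it for other language classes and orderings.

\appendix

\section{Proof of Lemma~\ref{products}}
\begin{proof}
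By Higman's lemma, the complement of $\dc X$ is a finite union of sets
$\uc\{w\}$, so some finite automaton accepts $\dc X$. Group its accepting runs by
their first state, their last state, and their sequence of edges between different
strongly connected components. There are finitely many groups. Each reads a
language $W_1b_1W_2\cdots b_{n-1}W_n$, where the $b_i$ are letters and $W_i$ is the
set of words read between two fixed states of one component. Let $v_i$ be read on a
closed walk through all edges of that component. Then $\dc W_i=\dc(v_i^*)$, so the
group has the downward closure $\dc(v_1^*b_1v_2^*\cdots b_{n-1}v_n^*)$.

For the second claim, finitely many members of $\dc(u_0v_1^*u_1\cdots v_n^*u_n)$
are all subwords of $u_0v_1^ku_1\cdots v_n^ku_n$ once $k$ is large.
\end{proof}

\section{Proof of Lemma~\ref{subwordcase}}
\begin{proof}
We follow~\cite{Z15}. For a product $P=\dc(u_0v_1^*u_1\cdots v_n^*u_n)$, the
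relation
\[ T_P=\{(x,\,a_1^{k_1}\cdots a_n^{k_n})\mid
   u_0v_1^{k_1}u_1\cdots v_n^{k_n}u_n\subword x\} \]
is a rational transduction, and $P\subseteq\dc X$ holds if and only if
$T_PX=a_1^*\cdots a_n^*$. As $T_PX$ is downward closed, this is an instance of the
SUP. Taking $P=\{\eword\}$ shows that emptiness is decidable in $\cC$. By
intersecting with the complement, we can then decide whether $X$ is included in a
given regular language.

Now enumerate all finite lists of products $P_1,\ldots,P_r$, including the empty
list. Stop when $X\subseteq P_1\cup\cdots\cup P_r$ and $P_j\subseteq\dc X$ for all
$j$. These conditions say that $\dc X=P_1\cup\cdots\cup P_r$, so the search
terminates by Lemma~\ref{products}.
\end{proof}

\section{Proof of Lemma~\ref{atoms}}
\begin{proof}
We use the splitting of atoms known from constructive proofs of Higman's
lemma~\cite{MR}. Give $\{b,\eword\}$ weight $0$ and $B^*$ weight $|B|$. Some
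concatenation $A_1\cdots A_n$ of atoms contains all $x_j$, for instance
$\Delta^*$. Choose one with the fewest atoms of weight $|\Delta|$, subject to that
the fewest of weight $|\Delta|-1$, and so on. Factorize each $x_j$ accordingly.

Suppose that $z=b_1\cdots b_k\in A_i$ fails to be a subword of $x_{j,i}$ for
infinitely many $j$. Then $k\ge1$. If $A_i=\{b,\eword\}$, these $x_{j,i}$ are empty,
and we delete $A_i$. If $A_i=B^*$, then matching $z$ greedily from the left shows
that they lie in
\[ (B\setminus\{b_1\})^*\{b_1,\eword\}(B\setminus\{b_2\})^*\cdots
   \{b_{k-1},\eword\}(B\setminus\{b_k\})^*, \]
and we replace $A_i$ by this expression, omitting factors $\emptyset^*$. The new
concatenation is downward closed and contains $x_j$ for infinitely many $j$, hence
for all $j$. But it has one atom fewer of the weight of $A_i$ and gains only
lighter atoms, which contradicts our choice.
\end{proof}

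\end{document}
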